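\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BH}{\mathbb H}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\p}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{Sharp total variation limits for DLA on a long line segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact size of the windows in which DLA grown from $[-n,n]$ can be coupled with stationary DLA. Up to time $nT$, with $T$ as large as $n^{1/14-\delta}$, the total variation distance between the two histories in the central strip of half-width $w$ is $\erf\sqrt{Tw^5/(160\pi n^4)}+o(1)$. A similar formula holds at every bulk point. For fixed $w$ and $T$, the largest distance over the bulk equals the mean growth of capacity up to a factor $n^{o(1)}$, and lies between $n^{-2/3-o(1)}$ and $n^{-1/2+o(1)}$.
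\end{abstract}
\maketitle

\section{Introduction}
In this paper we ask how widely, for how long and how accurately diffusion limited aggregation (DLA) \cite{WS} grown from a long segment follows the stationary DLA (SDLA). The growth rule of SDLA is the stationary harmonic measure of Procaccia and Zhang \cite{PZ}. Procaccia, Ye and Zhang obtained this measure as a limit of ordinary harmonic measures \cite{PYZ1}, and they constructed the process \cite{PYZ2}.

Mu, Procaccia and Zhang \cite{MPZ} then proved that the edge DLA (EDLA) started from $[-n,n]$ and sped up by $n$ converges weakly to SDLA run at some constant speed. Their theorem concerns a fixed window at the centre of the segment and a fixed time interval, and it gives no rate. We know of no later improvement. Here we prove convergence in total variation, at every bulk point, for polynomially long times, and in windows of the largest possible width.

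\subsection{Notations and statement of main results}
Write $x=(x_1,x_2)\in\BZ^2$, $\BH=\{x_2\ge0\}$, $\ell_k=\{x_2=k\}$ and $D=D_n=\{|x_1|\le n,\ x_2=0\}$. Let $S$ be simple random walk and $\tau_A=\inf\{k\ge0:S_k\in A\}$. Let $\partial^eA$ be the set of directed nearest neighbour edges $\vec e=x\to y$ with $x\notin A$ and $y\in A$. For finite $A$, the edge harmonic measure is
\[
\CH^e_A(\vec e)=\lim_{|z|\to\infty}\p_z(S\text{ first enters }A\text{ through }\vec e),
\]
and $\CH_A(y)=\sum_x\CH^e_A(x\to y)$. For finite $A\subset\BH$, the stationary harmonic measure is
\[
\CH^s_A(\vec e)=\lim_{N\to\infty}\sum_{z\in\ell_N}\p_z(S\text{ first enters }A\cup\ell_0\text{ through }\vec e).
\]

The EDLA $EA^n_t$ starts from $D_n$ with no edges. When its vertex set is $V$, each $\vec e=x\to y\in\partial^eV$ is added, together with $x$, at rate $\CH^e_V(\vec e)$. The process $SA^m_t$ in $\BH$ is defined in the same way from $D_m$ and $\CH^s$. By \cite[Theorems 1--3]{PYZ2}, the processes $SA^m$ can be coupled with the SDLA $SA^\infty$ so that, on any finite set and bounded time interval, they almost surely agree with it for all large $m$. The law of $SA^\infty$ is invariant under horizontal shifts.

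Let $W(a,w)=\{x:|x_1-a|\le w,\ x_2\ge1\}$. For a graph $G$, let $G|_W$ be its set of edges that start in $W$. This also determines the vertices of the aggregate in $W$. Put
\[
\rho_j=\frac1{2\pi\sqrt{1-(j/n)^2}},\qquad
\sigma^2=\frac T{\rho_a}\sum_{|j-a|\le w}(\rho_j-\rho_a)^2,
\]
and, with $W=W(a,w)$,
\[
d_n(a,w,T)=\dtv\Big((EA^n_{nt}|_W)_{t\le T},\ (SA^\infty_{\rho_at}|_W)_{t\le T}\Big).
\]
Recall that $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-t^2}dt$. Throughout, $\delta\in(0,1/14)$ is fixed.

\begin{theorem}\label{thm1}
As $n\to\infty$,
\[
d_n(a,w,T)=\erf\big(\sigma/\sqrt8\big)+o(1),
\]
uniformly over integers $|a|\le(1-\delta)n$ and $0\le w<n-|a|$, and over $\delta\le T\le n^{1/14-\delta}$.
\end{theorem}

Expanding $\rho_j$ around $j=a$ gives the following.

\begin{corollary}
Let $\delta\le T\le n^{1/14-\delta}$. At the centre,
\[
d_n(0,w,T)=\erf\sqrt{\frac{Tw^5}{160\pi n^4}}+o(1).
\]
In particular $d_n(0,w,T)\to0$ if and only if $w=o((n^4/T)^{1/5})$. If $a/n$ tends to a nonzero point of $(-1,1)$, then $d_n(a,w,T)\to0$ if and only if $w=o((n^2/T)^{1/3})$.
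\end{corollary}

The case of $a=0$ and fixed $w,T$ implies the main theorem of \cite{MPZ}, and shows that the speed there is $1/(2\pi)$. Letting $T\to\infty$ shows more: at time $n^{1+\alpha}$, for any $0<\alpha<1/14$, the bulk of the EDLA converges locally to the \emph{final} state $\bigcup_tSA^\infty_t$.

Our second result gives the rate of convergence. Let $\mathfrak a$ be the potential kernel of $S$, and let $\capa(A)=\sum_y\CH_A(y)\mathfrak a(y-x)$, which does not depend on $x\in A$. For finite $V\supset D$ put $\Delta(V)=\capa(V)-\capa(D)$.

\begin{theorem}\label{thm2}
Fix $T>0$ and $w\ge0$. Let $V_t$ be the vertex set of $EA^n_{nt}$ and let $\Delta_n=\int_0^T\E\Delta(V_t)\,dt$. There are $c,C\in(0,\infty)$, depending on $\delta,T,w$, such that for all large $n$,
\[
\frac{c\,\Delta_n}{\log n}\le\max_{|a|\le(1-\delta)n}d_n(a,w,T)\le e^{C\sqrt{\log n}}\Delta_n
\]
and
\[
cn^{-2/3}\le\Delta_n\le Cn^{-1/2}(\log n)^{3/2}.
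\]
\end{theorem}

\begin{remark}
Two questions remain open. First, the exponent $1/14$ comes from Kesten's bound on the length of DLA arms \cite{K2}, and we do not claim that it is optimal. In particular we do not prove convergence in a fixed window uniformly over all times. Second, we do not determine the exponent of $\Delta_n$, which measures the growth of DLA near the tips of the segment.
\end{remark}

\subsection{The localized processes}\label{sec:loc}
Constants $c,C$ may change from line to line and depend on $\delta$, and $n$ is always large. Set
\[
\eta=\delta/64,\quad I_k=\{j\in\BZ:|j|\le(1-2^{-k}\delta)n\},\quad b=C_0(T+\sqrt{\log n}),\quad h=\lceil b^2\rceil,
\]
where $C_0$ is a large constant fixed in Lemma \ref{lem:growth}. Let $a\in I_0$ and $\gamma=\rho_a$. We compare
\[
X_t=EA^n_{nt}\qquad\text{and}\qquad Y_t=SA^m_{\gamma t},\qquad 0\le t\le T.
\]
Here $m\ge n$ is so large that the law of $Y|_{W(0,n)}$ is within $n^{-10}$, in total variation, of its counterpart for $SA^\infty$ (see Lemma \ref{lem:growth}). All our estimates are uniform in $m\ge n$.

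Each state of $X$ or $Y$ is a forest. Following the edges from a vertex leads to its \emph{root} in the initial segment, and the number of steps is its \emph{depth}.

\begin{definition}
A state of $X$ is \emph{good} if all depths are less than $b\sqrt n$ and all vertices with root in $I_3\times\{0\}$ have depth less than $h$. A state of $Y$ is \emph{good} if, for each $j$, all vertices with root $(j,0)$ have depth less than $h\max(1,|j|/n)^{1/2}$.
\end{definition}

In a good state of either process, every vertex $v$ with $v_1\in I_2$ has depth less than $h$, so $|v_2|<h$.

Call a sequence $(a,w,T)$ in the range of Theorem \ref{thm1} \emph{critical} if $\sigma\to\sigma_*\in(0,\infty)$. On $I_1$ we have $|\rho_j-\rho_a|\asymp|j^2-a^2|/n^2$. Therefore
\begin{equation}\label{eq:sigma}
\sigma^2\asymp Tw\mu^2\quad\text{for }1\le w\le\eta n,\qquad\text{where }\mu=w(|a|+w)/n^2.
\end{equation}
Along a critical sequence it follows that $\mu\asymp(Tw)^{-1/2}$ and $c(n^2/T)^{1/3}\le w\le C(n^4/T)^{1/5}$. For such a sequence define
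\begin{equation}\label{eq:par}
\begin{gathered}
H=\lceil b^{5/2}w^{1/2}\log n\rceil,\qquad R=\lceil H\log^2n\rceil,\qquad L=w+R\lceil b^2\log n\rceil,\\
\ep=h/H+R/n+bn^{-1/2}\log n.
\end{gathered}
\end{equation}
Then
\begin{equation}\label{eq:small}
L-w=o(w),\qquad Tw\ep^2\to0,\qquad\ep=o(\mu).
\end{equation}
To check this, note that $T\le b\le Cn^{1/14-\delta}$ and $b\le CT\sqrt{\log n}$. Hence
\[
b^9/w\le Cb^{28/3}n^{-2/3}\le n^{-\delta},\qquad Twb^2/n\le Cb^{14/5}n^{-1/5}\le n^{-\delta}.
\]
Now $(L-w)/w\le C(b^9/w)^{1/2}\log^4n$. The three terms of $\ep$ contribute to $Tw\ep^2$ at most constant multiples of $\log^{-2}n$, $(Twb^2/n)^2\log^7n$ and $(Twb^2/n)\log^2n$. This proves \eqref{eq:small}.

For $1\le x_2\le h$ and $V\subset\BZ^2$ let
\[
\tilde u_V(x)=H\,\p_x\Big(\tau_{\ell_H}<\tau_{V\cup\ell_0},\ \max_{k\le\tau_{\ell_H}}|(S_k)_1-x_1|\le R\Big).
\]
This depends only on the part of $V$ above $\ell_0$ and within horizontal distance $R$ of $x$. By gambler's ruin, $\tilde u_V(x)\le h$.

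\begin{definition}
For $Z\in\{X,Y\}$, the \emph{localized process} $\tilde Z$ has the same initial state as $Z$. An edge $x\to y\in\partial^eV$ with $x\in W(a,L)$ is added at rate $\gamma\tilde u_V(x)$ if $x_2\le h$, and at rate $0$ otherwise. Every other edge has the same rate as in $Z$ while the state is good, and rate $0$ afterwards.
\end{definition}

These are finite Markov chains. The next three propositions hold along any critical sequence, with $W=W(a,w)$. All distances are between laws of paths on $[0,T]$.

\begin{proposition}\label{prop:couple}
$\dtv(\tilde X|_W,\tilde Y|_W)\to0$.
\end{proposition}

\begin{proposition}\label{prop:llr}
$\dtv(Y,\tilde Y)\to0$ and $\dtv(X,\tilde X)\to\erf(\sigma_*/\sqrt8)$.
\end{proposition}

\begin{proposition}\label{prop:test}
$\liminf\dtv(X|_W,Y|_W)\ge\erf(\sigma_*/\sqrt8)$.
\end{proposition}

\subsection{Ideas and structure of the proof}
We first deduce Theorem \ref{thm1}. For critical sequences it follows from the three propositions and the triangle inequality. In general, by passing to subsequences, it remains to treat $\sigma\to0$ and $\sigma\to\infty$. By \eqref{eq:sigma}, $\sigma^2(w+1)/\sigma^2(w)=1+O(1/w)$ for $1\le w<\eta n$. Also $\sigma\to0$ for bounded $w$, while $\sigma\to\infty$ for $w=\lfloor\eta n\rfloor$. So, keeping $a$ and $T$, we can find a critical sequence with any prescribed $\sigma_*$. Both $\sigma$ and $d_n$ are nondecreasing in $w$, and the two cases follow on letting $\sigma_*\to0$ or $\sigma_*\to\infty$.

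The proofs in \cite{PYZ2,MPZ} couple two processes and follow their discrepancies. The resulting bounds grow exponentially in time, and discrepancies can make long jumps. We remove the long jumps by a change of measure. A relative error $\ep$ in the rates of about $Tw$ particles is then harmless when $Tw\ep^2$ is small, whereas a direct coupling would ask for $Tw\ep$ to be small. The localized rule has finite range, so a coupling only has to show that information travels at a bounded speed. What remains is the difference between $\rho_j$ and $\rho_a$. It produces a Gaussian log-likelihood ratio, as in Le Cam's local asymptotic normality \cite{LY}.

Several ingredients are borrowed. The path counting in Lemma \ref{lem:growth} is that of \cite{K2,PZ}. Lemma \ref{lem:lip} is a weighted version of the bound on the discrepancy rate in \cite{PYZ2}. Capacity growth was used to study DLA by Losev and Smirnov \cite{LS}. Identity \eqref{eq:mean} is of the kind used by Dembo and Junge \cite{DJ}.

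Section \ref{sec:harm} collects estimates on harmonic measure, and Section \ref{sec:growth} bounds the growth and the rates. Sections \ref{sec:couple} and \ref{sec:llr} prove the propositions. Section \ref{sec:rate} proves Theorem \ref{thm2}. One estimate for the bare segment is left to the Appendix.

\section{Estimates on the harmonic measure}\label{sec:harm}
We use the following standard facts; see \cite[Chapters 4--6 and 8]{LL}. Let $\CL f(x)=\frac14\sum_{y\sim x}f(y)-f(x)$, and let $G_A$ be the symmetric Green function of $S$ killed on $A$. For $x\ne0$ we have $\mathfrak a(x)=\frac2\pi\log|x|+O(1)$. For finite nonempty $A$ there is a unique function $g_A$ that vanishes on $A$, is harmonic off $A$, and differs from $\mathfrak a$ by a bounded function. It is nonnegative, $\mathfrak a-g_A\to\capa(A)$ at infinity, and
\begin{equation}\label{eq:green}
G_A(x,z)=g_A(x)+\E_x\mathfrak a(S_{\tau_A}-z)-\mathfrak a(x-z).
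\end{equation}
A walk from $z\notin A$ enters $A$ through $x\to y$ with probability $G_A(z,x)/4$. Hence $\CH^e_A(x\to y)=g_A(x)/4$ and $\CH_A=\CL g_A$.

By recurrence, the maximum principle applies to bounded functions in the complement of any nonempty set. So for finite $A\subset A'$,
\begin{equation}\label{eq:diff}
g_A-g_{A'}=\sum_{v\in A'\setminus A}G_A(\cdot,v)\CH_{A'}(v),\qquad
\capa(A')-\capa(A)=\sum_vg_A(v)\CH_{A'}(v).
\end{equation}
The second identity is the limit of the first at infinity.

For $x_2\ge1$,
\begin{equation}\label{eq:half}
\p_x\big(S_{\tau_{\ell_0}}=(j,0)\big)\le\frac{Cx_2}{x_2^2+(x_1-j)^2},\qquad
\p_x\Big(\max_{k\le\tau_{\ell_0}}|S_k-x|\ge r\Big)\le\frac{Cx_2}r.
\end{equation}
For finite $V\subset\BH$ and $x\in\BH$ put
\[
u_V(x)=x_2-\E_x\big[(S_{\tau_{V\cup\ell_0}})_2\big]=\lim_{N\to\infty}N\p_x(\tau_{\ell_N}<\tau_{V\cup\ell_0}),
\]
and use the same notation if $\ell_0$ is included in $V$. A walk started on $\ell_N$ makes on average $4N+O(1)$ visits to $\ell_N$ before $\tau_{V\cup\ell_0}$. By the symmetry of the Green function, $\CH^s_V(x\to y)=u_V(x)$.

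We use the Beurling estimate \cite{K1}, \cite[Section 6.8]{LL} in the following form. Let $A$ be connected with diameter at least $2r$, and let $x$ be adjacent to $A$. If $f\ge0$ vanishes on $A$ and is harmonic off $A$ within distance $r$ of $x$, then
\begin{equation}\label{eq:beur}
f(x)\le Cr^{-1/2}\max_{|z-x|\le r+1}f(z).
\end{equation}

Write $g=g_D$, and let $s(z)$ be one plus the distance from $z$ to $\{(\pm n,0)\}$. The continuum analogue of $g$ is
\[
\hat g(z)=\tfrac2\pi\log\big|\omega+\sqrt{\omega^2-1}\big|\ge0,\qquad\omega=(z_1+iz_2)/n.
\]
It satisfies $\hat g\le C\sqrt{s/n}$ and $|\nabla\hat g|\le C/\sqrt{n(s-1)}$.

\begin{lemma}\label{lem:seg}
We have $|g-\hat g|\le Cn^{-1/2}$ on $\BZ^2$. Moreover, let $z_1\in I_4$, $0\le z_2\le\eta n/8$ and $Q_z=\{v:|v_1-z_1|<\eta n,\ 0<v_2<\eta n\}$. Then
\begin{align}
G_D(z,v)&\le Cz_2\,g(v)/n\qquad\text{for all }v\notin Q_z,\label{eq:far}\\
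\tfrac n4g(z)&=z_2\big(\rho_{z_1}+O((z_2+\log n)/n)\big).\label{eq:arc}
\end{align}
\end{lemma}

The proof is in the Appendix. Note that $g$ is even in $z_2$.

\begin{lemma}\label{lem:cap}
If $V\supset D$ lies within distance $q$ of $D$, where $\sqrt n\le q\le n$, then $\Delta(V)\le C(q/n)\log n$.
\end{lemma}
\begin{proof}
For $r\ge q$ choose $\Phi\ge0$ equal to $1$ on $\{s\le r\}$, supported in $\{s\le2r\}$, with $|\CL\Phi|\le Cr^{-2}$. Since $g_V\le g\le C\sqrt{s/n}$,
\[
\CH_V(s\le r)\le\sum\Phi\,\CL g_V=\sum g_V\,\CL\Phi\le C\sqrt{r/n}.
\]
On $V\cap\{s\le8q\}$ we have $\hat g\le C\sqrt{q/n}$. On $V\cap\{r/2<s\le r\}$ with $r\ge16q$, the gradient bound gives $\hat g\le Cq/\sqrt{nr}$. So each of $O(\log n)$ dyadic regions contributes at most $Cq/n$ to $\sum\hat g\,\CH_V$. Replacing $\hat g$ by $g$ costs $Cn^{-1/2}\le Cq/n$. Now apply \eqref{eq:diff}.
\end{proof}

\section{Upper bounds on the growth, and the rates in good states}\label{sec:growth}
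In this section $0<T\le n^{1/14}$. In both processes, an edge $x\to y\in\partial^eV$ is added at rate $F_V(x)$, where
\[
F_V=\tfrac n4g_V,\quad\theta_j=\rho_j\quad\text{for }X;\qquad\qquad
F_V=\gamma u_V,\quad\theta_j=\gamma\quad\text{for }Y.
\]
The numbers $\theta_j$ will turn out to be the approximate growth rates per column. A state that is not good never becomes good again. Let $\zeta$ be the first time the state is not good.

\begin{lemma}\label{lem:growth}
If $C_0$ is large enough, then $\p(\zeta\le T)\le n^{-10}$ for both $X$ and $Y$. Also, the law of $Y|_{W(0,n)}$ converges in total variation as $m\to\infty$ to the corresponding law for $SA^\infty$.
\end{lemma}
\begin{proof}
Fix a path of $k$ edges leading to a root. These edges can only be added in order. If their rates never exceed $\lambda$, all of them are added by time $T$ with probability at most $(\lambda T)^k/k!$. So the tree of a given root reaches depth $k$ with probability at most $(4e\lambda T/k)^k$.

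We bound $\lambda$ by \eqref{eq:beur}. For $Y$, use $r=k$ and $u_V(z)\le z_2$ to get $\lambda\le C\sqrt k$. For $X$, with a root in $I_3\times\{0\}$ and $k=h$, use $r=h$, $g_V\le g$ and \eqref{eq:arc} to get $\lambda\le C\sqrt h$. For $X$, with any root and $k=\lceil b\sqrt n\rceil$, use $r=n$ and the bound $g\le C$ on $\{|z|\le4n\}$ to get $\lambda\le C\sqrt n$.

If $C_0$ is large, the probability is at most $2^{-k}$ in each case, where for $Y$ we take $k\ge h$. Summing over the roots gives $\p(\zeta\le T)\le Cn2^{-h}\le n^{-10}$.

The same bound shows that the height of $Y$ in $W(0,n)$ is tight, uniformly in $m$. Together with the convergence on finite sets from \cite{PYZ2}, this gives the second claim.
\end{proof}

In the next two lemmas $H$ is any integer with $4h\le H\le\eta n/8$, and
\[
\ep_X=h/H+H/n+bn^{-1/2}\log n,\qquad\ep_Y=h/H.
\]
For the choice \eqref{eq:par}, both are at most $\ep$.

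\begin{lemma}\label{lem:field}
Let $V$ be the vertex set of a good state of $Z\in\{X,Y\}$. If $z_1\in I_1$ and $0\le z_2\le H$, then $|F_V(z)-\theta_{z_1}z_2|\le C\ep_ZH$.
\end{lemma}
\begin{proof}
For $X$, formula \eqref{eq:diff} gives $F_D-F_V=\frac n4\sum_vG_D(\cdot,v)\CH_V(v)$. Consider first the part of the sum with $v_1\in I_2$. It is bounded, harmonic off $D\cup\{v\in V:v_1\in I_2\}$, and at most $F_D\le Ch$ on that set. So it is at most $Ch$ everywhere. By \eqref{eq:far} and \eqref{eq:diff}, the rest of the sum is at most $Cz_2\Delta(V)$ at $z$. Lemma \ref{lem:cap} gives $\Delta(V)\le Cbn^{-1/2}\log n$, and \eqref{eq:arc} completes the proof.

For $Y$, every $v\in V$ has $v_2\le Ch(1+|v|/n)^{1/2}$. Write $\tau=\tau_{V\cup\ell_0}$. Summing the tail bound in \eqref{eq:half} over dyadic scales gives
\begin{equation}\label{eq:Yfar}
\E_z\big[(S_\tau)_2;\ |S_\tau-z|\ge\eta n\big]\le Chz_2/n.
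\end{equation}
On the complementary event $(S_\tau)_2<h$. Hence $0\le z_2-u_V(z)\le Ch$.
\end{proof}

The next lemma says that the total growth rate above an interval hardly depends on the state.

\begin{lemma}\label{lem:flux}
Let $V$ be the vertex set of a good state of $Z\in\{X,Y\}$. Let $J$ be an interval of length $q\ge H$ contained in the $\eta n$-neighbourhood of $I_0$. Suppose that $\phi:\BZ\to\mathbb R$ is supported in $J$, and that $\phi$ and its first and second differences are bounded by $\beta$, $\beta/H$ and $\beta/H^2$. Then
\[
\Big|\sum_{x\to y\in\partial^eV,\ x_2\ge1}\phi(x_1)F_V(x)-\sum_j\phi(j)\theta_j\Big|\le C\beta q\ep_Z.
\]
Moreover, the edges with $x_1\in J$ and $x_2\ge1$ have total rate at most $Cq$.
\end{lemma}
\begin{proof}
Choose $\chi:\BZ\to[0,1]$ equal to $1$ on $(-\infty,H/2]$ and to $0$ on $[H,\infty)$, with second differences $O(H^{-2})$. Let $\Phi(z)=\phi(z_1)\chi(z_2)$. For $z_1\in I_1$, let $f(z)=F_V(z)-\theta_{z_1}z_2$ if $z_2\ge1$, and $f(z)=0$ otherwise. Summation by parts and Lemma \ref{lem:field} give
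\[
\Big|\sum\Phi\,\CL f\Big|=\Big|\sum f\,\CL\Phi\Big|\le C\ep_ZH\cdot\beta H^{-2}\cdot qH=C\beta q\ep_Z.
\]
The term $F_V$ contributes $\sum_{x\to y\in\partial^eV,\,x_2\ge1}\phi(y_1)F_V(x)$ to $4\sum\Phi\,\CL f$. The term $-\theta_{z_1}z_2$ contributes $-\sum_j\phi(j)\theta_j$ from the line $\ell_0$. From the rows above it contributes $0$ for $Y$, and $O(\beta qH^2/n^2)$ for $X$.

This proves the first claim with $\phi(y_1)$ in place of $\phi(x_1)$. The argument also applies to a nonnegative $\phi$ that equals $1$ within distance $2$ of $J$ and vanishes at distance $2H$ from $J$. This gives the bound $Cq$, even with $J$ enlarged by one column on each side. Replacing $\phi(y_1)$ by $\phi(x_1)$ therefore costs at most $Cq\beta/H$.
\end{proof}

\section{Proof of Proposition \ref{prop:couple}}\label{sec:couple}
For $f\in\{u,\tilde u\}$, a set $B\supset\ell_0$, and an edge $\vec e=x\to y$ with $1\le x_2\le h$, write $f_B(\vec e)=f_B(x)\one_{y\in B}$. This is zero if $x\in B$. Part (ii) of the next lemma is used in Section \ref{sec:rate}.

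\begin{lemma}\label{lem:lip}
Let $B\subset\BH$ be connected, with $\ell_0\subset B$ and $B\setminus\ell_0$ finite. Let $z\notin B$ be adjacent to $B$, with $1\le z_2\le h$. Assume one of the following.
\begin{enumerate}
\item[(i)] $f=\tilde u$, and $\psi>0$ satisfies $\psi(i)\le3\psi(j)$ whenever $|i-j|\le R$.
\item[(ii)] $f=u$, the height of $B$ is at most $h$, and $\psi(j)=(1+(j-a)^2/h^2)^{-1}$.
\end{enumerate}
Then
\[
\sum_{\vec e=x\to y,\ 1\le x_2\le h}\psi(x_1)\,\big|f_B(\vec e)-f_{B\cup\{z\}}(\vec e)\big|\le C\sqrt h\,\psi(z_1).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:beur} and gambler's ruin, $N\p_v(\tau_{\ell_N}<\tau_B)\le C\sqrt h$ whenever $v$ is adjacent to $B$, $v_2\le h$ and $N\ge4h$. The same holds for $B\cup\{z\}$. So the edges ending at $z$ contribute at most $C\sqrt h\,\psi(z_1)$.

Now let $x\to y\in\partial^eB$. A path counted in $f_B(x)$ but not in $f_{B\cup\{z\}}(x)$ must visit $z$. By the strong Markov property,
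\[
0\le f_B(x)-f_{B\cup\{z\}}(x)\le C\sqrt h\,\p_x(\tau_z<\tau_B)\le C\sqrt h\,G_B(z,x).
\]
Recall that $G_B(z,x)/4$ is the probability that a walk from $z$ enters $B$ through $x\to y$. In case (i) the difference vanishes unless $|x_1-z_1|\le R$, and summing over the edges finishes the proof.

In case (ii) it remains to show that $\E_z\psi((S_{\tau_B-1})_1)\le C\psi(z_1)$. At time $\tau_B$ the walk has height at most $h$. By \eqref{eq:half}, with probability at least $1/2$ it then hits $\ell_0$ within distance $Ch$. Over that distance $\psi$ changes by a bounded factor. So it suffices to bound $\sum_j\p_z(S_{\tau_{\ell_0}}=(j,0))\psi(j)$. The terms with $|j-a|\ge|z_1-a|/2$ contribute at most $4\psi(z_1)$. By \eqref{eq:half} and $\sum\psi\le Ch$, the others contribute at most $\min(1,Ch^2/(z_1-a)^2)\le C\psi(z_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:couple}]
Couple $\tilde X$ and $\tilde Y$ by adding each edge to both of them at the smaller of its two rates. At the remaining rate the edge is added to one process only, and we call such an addition \emph{unmatched}. Let
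\[
\psi(j)=\exp\big(-(|j-a|-w)^+/R\big).
\]
Let $\CD_t$ be the sum of $\psi(x_1)$ over the unmatched additions $x\to y$ up to time $t$ with $x\in W(a,L)$.

Let $B$ and $B'$ be the two current vertex sets, intersected with $\BH$ and joined with $\ell_0$. We can pass from $B$ to $B\cup B'$ by adding the points of $B'\setminus B$ in their order of arrival. Each is then adjacent to the current set. In the same way we pass from $B'$ to $B\cup B'$.

Adding a point outside $W(a,L)$ does not affect the edges starting in $W(a,L-R)$. Points inside $W(a,L)$ have height at most $h$, so Lemma \ref{lem:lip}(i) applies to them. Each point of $(B\triangle B')\cap W(a,L)$ came from an unmatched addition. Thus the edges starting in $W(a,L-R)$ contribute at most $C\sqrt h\,\CD_t$ to the drift of $\CD_t$.

At most $8Rh$ other edges can contribute. Each has rate at most $\gamma h$ and weight at most $e^{1-b^2\log n}$. By Gronwall's inequality,
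\[
\E\CD_T\le CTRh^2\exp\big(C\sqrt h\,T-b^2\log n\big)\to0,
\]
because $\sqrt h\,T\le Cb^2$ and $b^2\ge\log n$. If the two histories differ in $W$, then $\CD_T\ge1$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of Propositions \ref{prop:llr} and \ref{prop:test}}\label{sec:llr}
We work along a critical sequence, under the law of $Z\in\{X,Y\}$. Let $\lambda_{\vec e}(t)$ be the rate of $\vec e$ in the state $Z_{t-}$. A sum over ``jumps'' runs over the pairs $(\vec e,t)$ such that $\vec e$ is added at time $t\le T$.

\begin{lemma}\label{lem:ratio}
Let $V$ be the vertex set of a good state, and let $x\in W(a,L)$ with $x_2\le h$. Then
\[
F_V(x)=(1+O(\ep))\,\theta_{x_1}\tilde u_V(x)+O(n^{-20}).
\]
\end{lemma}
\begin{proof}
Stop the walk from $x$ when it hits $V\cup\ell_H$ or its horizontal displacement exceeds $R$. The part of $\ell_0$ in this range lies in $V$, and $F_V(S_k)$ is a bounded martingale until the stopping time. By Lemma \ref{lem:field} and $|\theta_i-\theta_j|\le C|i-j|/n$, we have $F_V=(1+O(\ep))\theta_{x_1}H$ on the part of $\ell_H$ in this range. The walk leaves sideways with probability at most $Ce^{-cR/H}\le Ce^{-c\log^2n}$, and there $F_V\le CH$.
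\end{proof}

\begin{lemma}\label{lem:clt}
Let $f_{\vec e}(t)$ be predictable weights that vanish for $t>\zeta$ and satisfy $|f_{\vec e}|\le C\mu$. Suppose that $T\sum_{\vec e}f_{\vec e}^2\lambda_{\vec e}=\kappa^2+o(1)$, uniformly over all paths and all $t\le T\wedge\zeta$. Then
\[
M(f)=\sum_{\rm jumps}f_{\vec e}-\int_0^T\sum_{\vec e}f_{\vec e}\lambda_{\vec e}\,dt
\]
converges in law to $N(0,\kappa^2)$, and $\sum_{\rm jumps}f_{\vec e}^2\to\kappa^2$ in probability.
\end{lemma}
\begin{proof}
For real $\alpha$ put $U=\int_0^T\sum_{\vec e}(e^{i\alpha f_{\vec e}}-1-i\alpha f_{\vec e})\lambda_{\vec e}\,dt$. The variable $\exp(i\alpha M(f)-U)$ is the final value of a bounded exponential martingale, so it has mean $1$. Since $\mu\to0$ and $\p(\zeta\le T)\to0$, the bounded variable $U$ tends to $-\alpha^2\kappa^2/2$ in probability. This proves the first claim. The second follows from $\E M(f^2)^2=O(\mu^2)$.
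\end{proof}

Choose a cutoff $\chi:\BZ\to[0,1]$ equal to $1$ for $|j-a|\le w-2H$ and to $0$ for $|j-a|\ge w$, with $k$-th differences $O(H^{-k})$ for $k=1,2$. Put
\[
\phi(j)=(\rho_j/\gamma-1)\chi(j).
\]
For $|j-a|\le2w$, the $k$-th differences of $\rho_j/\gamma-1$ are $O(\mu w^{-k})$ for $k=0,1,2$. So Lemma \ref{lem:flux} applies to $\phi$ with $\beta=C\mu$, and to $\phi^2$ with $\beta=C\mu^2$. We have $Tw\mu^2\asymp1$ and $Tw\mu\ep\to0$. Hence, uniformly over good states of either process,
\begin{equation}\label{eq:two}
T\sum_{x_2\ge1}\phi(x_1)\lambda_{\vec e}=T\sum_j\phi(j)\theta_j+o(1),\qquad
T\sum_{x_2\ge1}\phi(x_1)^2\lambda_{\vec e}=\sigma_*^2+o(1),
\end{equation}
where the sums on the left run over edges $\vec e=x\to y$. The second formula also uses $H=o(w)$ and $\theta_j=\gamma+O(\mu)$.

\begin{proof}[Proof of Proposition \ref{prop:llr}]
Let $\tilde\lambda_{\vec e}(t)$ be the rates of $\tilde Z$, evaluated along the path of $Z$. Comparing the densities of the jump sequences and jump times gives
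\[
\dtv(Z,\tilde Z)=\E(1-e^\Lambda)^+,\qquad
\Lambda=\sum_{\rm jumps}\log\frac{\tilde\lambda_{\vec e}}{\lambda_{\vec e}}-\int_0^T\sum_{\vec e}(\tilde\lambda_{\vec e}-\lambda_{\vec e})\,dt,
\]
with $\log0=-\infty$. No absolute continuity is needed for this identity.

On $\{\zeta>T\}$ only edges starting in $W(a,L)$ contribute to $\Lambda$, and they all have $x_2\le h$. There are at most $n^2$ such edges. Call one of them \emph{active} at time $t\le\zeta$ if $\lambda_{\vec e}(t)\ge n^{-10}$. By Lemma \ref{lem:ratio}, both rates of an inactive edge are $O(n^{-10})$. So with probability tending to $1$ no inactive edge is added, and inactive edges contribute $o(1)$ to the integral.

For an active edge, Lemma \ref{lem:ratio} gives
\[
\xi_{\vec e}:=\tilde\lambda_{\vec e}/\lambda_{\vec e}-1=\gamma/\theta_{x_1}-1+O(\ep)=O(\mu).
\]
Set $\xi_{\vec e}=0$ in all other cases. With probability tending to $1$,
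\begin{equation}\label{eq:Lambda}
\Lambda=M(\xi)-\big(\tfrac12+O(\mu)\big)\sum_{\rm jumps}\xi_{\vec e}^2+o(1).
\end{equation}

For $Y$ we have $\xi_{\vec e}=O(\ep)$. Lemma \ref{lem:flux} gives $T\sum\xi_{\vec e}^2\lambda_{\vec e}\le CTw\ep^2\to0$. By Lemma \ref{lem:clt}, $\Lambda\to0$ in probability, and so $\dtv(Y,\tilde Y)\to0$.

For $X$ we have $\xi_{\vec e}=-\phi(x_1)+o(\mu)$ for active edges with $|x_1-a|\le w-2H$. By Lemma \ref{lem:flux} and \eqref{eq:small}, these edges have total rate $O(w)$, and the other active edges have total rate $o(w)$. Thus \eqref{eq:two} gives $T\sum\xi_{\vec e}^2\lambda_{\vec e}=\sigma_*^2+o(1)$. By Lemma \ref{lem:clt} and \eqref{eq:Lambda}, $\Lambda$ converges in law to $N(-\sigma_*^2/2,\sigma_*^2)$. For a variable with this law, the mean of $(1-e^\Lambda)^+$ is $\p(|N(0,1)|\le\sigma_*/2)=\erf(\sigma_*/\sqrt8)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
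Let $\Sigma$ be the sum of $\phi(x_1)$ over the edges $x\to y$ with $x\in W$ that are added by time $T$. It is a function of $Z|_W$. By \eqref{eq:two} and Lemma \ref{lem:clt}, $\Sigma-T\sum_j\phi(j)\theta_j$ converges in law to $N(0,\sigma_*^2)$, both for $X$ and for $Y$. The two centrings differ by
\[
T\sum_j\phi(j)(\rho_j-\gamma)=\sigma_*^2+o(1).
\]
Consider the event that $\Sigma$ exceeds the average of the two centrings. Its probabilities under $X$ and $Y$ differ by $\p(|N(0,1)|\le\sigma_*/2)+o(1)$.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec:rate}
Now $T$ and $w$ are fixed and constants may depend on them. In particular $h\asymp\log n$. If $\Psi$ is bounded and harmonic off $D$, then for every finite $V\supset D$,
\begin{equation}\label{eq:mean}
\sum_v\Psi(v)\CH_V(v)=\sum_v\Psi(v)\CH_D(v),
\end{equation}
since both sides equal the limit of $\Psi$ at infinity. Also $\Delta(V)\le\max_Vg\le C|V|$, and $|V_T|-|D|$ is Poisson with mean $nT$. By Cauchy--Schwarz and Lemma \ref{lem:growth}, states that are not good contribute $O(n^{-4})$ to $\Delta_n$.

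\subsection{Bounds on $\Delta_n$}
The upper bound follows from Lemma \ref{lem:cap} with $q=b\sqrt n$.

For the lower bound let $r=\lceil\alpha n^{1/3}\rceil$, where $\alpha>0$ is small. The constants in this paragraph and the next do not depend on $\alpha$. Let
\[
E=[n-r,n]\times\{0\},\qquad Q=[n-2r,n+r]\times[-r,r],\qquad\Psi(v)=\p_v(S_{\tau_D}\in E).
\]
By Lemma \ref{lem:seg} and the formula for $\hat g$, we have $g\ge c_k\sqrt{r/n}$ at points with $s\le kr$ whose distance from $D$ is at least $r$. This includes the top, bottom and right sides of $Q$. By gambler's ruin and \eqref{eq:half}, if $k$ is a large constant, a walk from $v\in Q$ reaches $\ell_{\pm r}\cap\{s\le kr\}$ before $\ell_0$ with probability at least $|v_2|/(2r)$. Hence $g(v)\ge c|v_2|/\sqrt{nr}$ on $Q$. It follows that $\CH_D(E)\ge c\sqrt{r/n}$.

On the left side of $Q$ we have $\Psi(v)\le C|v_2|/r$ by \eqref{eq:half}. So $\Psi\le C\sqrt{n/r}\,g$ on all four sides of $Q$, and by the maximum principle everywhere outside $Q$. Then \eqref{eq:mean} and \eqref{eq:diff} give
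\[
c\sqrt{r/n}\le\CH_V(Q)+C\sqrt{n/r}\,\Delta(V).
\]
At most $Cr^2$ edges ending in $Q$ are ever added, so $n\int_0^T\E\CH_{V_t}(Q)\,dt\le Cr^2$. Therefore
\[
cT\sqrt{r/n}\le Cr^2/n+C\sqrt{n/r}\,\Delta_n.
\]
For small $\alpha$ the first term on the right is at most half of the left side. This gives $\Delta_n\ge cn^{-2/3}$.

\subsection{The upper bound on the distance}
Fix $a\in I_0$ and let $U=\{x:|x_1-a|\le\eta n/2,\ 1\le x_2\le h\}$. Consider a good state of $X$ or $Y$ with vertex set $V$. Let $\bar V$ consist of $\ell_0$ and the vertices in $\BH$ whose root is within $2\eta n$ of $(a,0)$. This set is connected and has height less than $h$. For $x\in U$ it agrees with $V$ on $Q_x$. We claim that for $x\in U$,
\begin{equation}\label{eq:add}
|F_V(x)-\gamma u_{\bar V}(x)|\le Ch\Big(\Delta(V)+\frac{|x_1-a|+h\log n}n\Big),
\end{equation}
where the term $\Delta(V)$ is omitted for $Y$.

For $Y$, we have $0\le u_{\bar V}(x)-u_V(x)=\E_xu_{\bar V}(S_{\tau_{V\cup\ell_0}})$. A walk must travel distance $\eta n$ to reach $V\setminus\bar V$, so \eqref{eq:Yfar} gives the bound $Ch^2/n$.

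For $X$, let $A=D\cup(\bar V\setminus\ell_0)$. By \eqref{eq:diff}, $G_A\le G_D$ and \eqref{eq:far}, we have $0\le F_A(x)-F_V(x)\le Ch\Delta(V)$. Next compare
\[
F_A(x)=F_D(x)-\E_xF_D(S_{\tau_A})\qquad\text{with}\qquad
\gamma u_{\bar V}(x)=\gamma x_2-\gamma\E_x(S_{\tau_{\bar V}})_2.
\]
The two hitting times differ with probability at most $Ch/n$, and both integrands are at most $Ch$. By \eqref{eq:arc}, $|F_D(v)-\gamma v_2|\le Ch(|v_1-a|+h)/n$ for $v\in A\cup\{x\}$. Finally, \eqref{eq:half} gives $\E_x\min(|S_{\tau_{\bar V}}-x|,2n)\le Ch\log n$. These bounds prove \eqref{eq:add}.

Couple $X$ and $Y$ edge by edge as in Section \ref{sec:couple}, and stop when either state fails to be good. Take $\psi$ from Lemma \ref{lem:lip}(ii). Let $\CD_t$ be the sum of $\psi(x_1)$ over the unmatched additions $x\to y$ with $x\in U$, up to time $t$ or the stopping time. Let $V'_t$ be the vertex set of $Y_t$. We have
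\[
\sum_j\psi(j)\le Ch,\qquad\sum_{|j-a|\le n}|j-a|\psi(j)\le Ch^2\log n,\qquad\sum_{|j-a|>\eta n/2}\psi(j)\le Ch^2/n.
\]
Apply \eqref{eq:add} to both processes. Then apply Lemma \ref{lem:lip}(ii) repeatedly, passing from $\bar V_t$ and from $\bar V'_t$ to their union. The drift of $\CD_t$ is at most
\[
Ch^3\Delta(V_t)+\frac{Ch^4\log n}n+C\sqrt h\sum_{z\in\bar V_t\triangle\bar V'_t}\psi(z_1)
\le C\sqrt h\,\CD_t+Ch^5\big(\Delta(V_t)+1/n\big).
\]
By Gronwall's inequality, $\E\CD_T\le e^{C\sqrt{\log n}}(\Delta_n+1/n)$. An unmatched addition in $W(a,w)$ before the stopping time forces $\CD_T\ge c$. Hence $d_n(a,w,T)\le C\E\CD_T+3n^{-10}$. Since $\Delta_n\ge cn^{-2/3}$, the upper bound follows.

\subsection{The lower bound on the distance}
Let $N_j\le h$ be the number of vertices in $\{j\}\times[1,h]$ at time $T$. Let $\phi(j)=\phi_0(j/n)$, where $\phi_0\ge0$ is a fixed nonzero smooth function supported in $(-1+\delta,1-\delta)$.

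For SDLA at any speed $\gamma=\rho_a$, apply Lemma \ref{lem:flux} with $H=\lfloor\eta n/8\rfloor$. It gives $\sum_j\phi(j)\E N_j=\gamma T\sum_j\phi(j)+O(h)$. By the choice of $m$ this holds also for $SA^\infty$. Shift invariance then yields
\begin{equation}\label{eq:sdla}
\E N_a=\rho_aT+O(h/n)\qquad\text{for the process }SA^\infty_{\rho_at}.
\end{equation}

For EDLA let $\Psi(v)=\E_v\phi((S_{\tau_D})_1)$. We claim that every vertex $v$ of a good state satisfies
\begin{equation}\label{eq:Psi}
\Psi(v)\ge\phi(v_1)+cg(v)-Ch\log n/n.
\end{equation}
If $v_1\in I_1$, then $|v_2|<h$. So $g(v)\le Ch/n$, and $|\Psi(v)-\phi(v_1)|\le Ch\log n/n$ by \eqref{eq:half}. If $v_1\notin I_1$, then $\phi(v_1)=0$. On the boundary of the ball of radius $3n$ about the origin, $g\le C$, and $\Psi\ge c$ by the invariance principle. The maximum principle gives $\Psi\ge cg$ inside that ball. This proves \eqref{eq:Psi}.

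By \eqref{eq:arc}, $\CH_D((j,0))=\frac2n(\rho_j+O(\log n/n))$ for $j\in I_0$. Sum \eqref{eq:Psi} against $\CH_V$, and use \eqref{eq:mean} and \eqref{eq:diff}. We obtain
\[
\frac n2\sum_v\phi(v_1)\CH_V(v)\le\sum_j\phi(j)\rho_j-cn\Delta(V)+Ch\log n.
\]
Evaluating $\phi$ at the start of each edge instead of at its end changes the left side by $O(1)$. By reflection symmetry, the upper half plane receives half of the expected growth. Integrating over time, we find for $X$ that
\[
\sum_j\phi(j)\big(\rho_jT-\E N_j\big)\ge cn\Delta_n-Ch\log n.
\]
Since $\Delta_n\ge cn^{-2/3}$, there is $a\in I_0$ with $\E N_a\le\rho_aT-c\Delta_n$. Compare this with \eqref{eq:sdla}. As $0\le N_a\le h$, we conclude that $d_n(a,w,T)\ge c\Delta_n/h$. This completes the proof of Theorem \ref{thm2}.\qed

\section{Appendix}
\subsection{Proof of Lemma \ref{lem:seg}}
Let $v\notin D$ with $s(v)\ge4$. At $v$ and its four neighbours, $\hat g$ is the real part of a function analytic in the disc of radius $s(v)-1$ about $v$. (If the disc meets the segment, continue analytically from the side of $v$.) The derivative of this function has modulus $\frac2\pi|(z_1+iz_2)^2-n^2|^{-1/2}$. The discrete Laplacian of a harmonic function is controlled by its fourth derivatives. So Cauchy's estimate gives
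\[
|\CL\hat g(v)|\le Cn^{-1/2}s(v)^{-7/2}.
\]
For $s(v)<4$ the same bound follows from $\hat g\le C\sqrt{s/n}$.

Comparison with the walk killed at one endpoint of $D$ gives $G_D(z,v)\le G_D(v,v)\le C\log(1+s(v))$. The function $g-\hat g$ is bounded and vanishes on $D$. Hence
\begin{equation}\label{eq:disc}
g(z)-\hat g(z)=\sum_{v\notin D}G_D(z,v)\,\CL\hat g(v),
\end{equation}
and this sum is $O(n^{-1/2})$ uniformly in $z$. This proves the first claim. In particular $g\le C\sqrt{s/n}$.

For \eqref{eq:far}, first let $v$ lie on the outer boundary of $Q_z$ with $v_2\ge1$. Then $|z-v|\ge7\eta n/8$. By \eqref{eq:green}, $G_D(z',v')\le C$ whenever $|z'|,|v'|\le2n$ and $|z'-v'|\ge\eta n/2$. Run a walk from $z$ until it has moved distance $\eta n/8$. By \eqref{eq:half} it avoids $D$ until then with probability at most $Cz_2/n$. Doing the same from $v$, by the symmetry of $G_D$, gives $G_D(z,v)\le Cz_2v_2/n^2$.

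On the other hand $g\ge c$ on $\ell_{\lceil\eta n\rceil}$ by the first claim, so $g(v)\ge cv_2/n$ by gambler's ruin. Thus \eqref{eq:far} holds on the outer boundary of $Q_z$, and trivially on $D$. The function $G_D(z,\cdot)$ is bounded, $g$ is nonnegative, and both are harmonic off $D\cup Q_z$. The maximum principle extends \eqref{eq:far} to all $v\notin Q_z$.

Finally, insert \eqref{eq:far} into \eqref{eq:disc} for $v\notin Q_z$, and use $s(v)\ge cn$ for $v\in Q_z$. This gives
\[
|g(z)-\hat g(z)|\le\frac{Cz_2}{n^2}\sum_vs(v)^{-3}+C|Q_z|\,n^{-4}\log n\le\frac{C(z_2+\log n)}{n^2}.
\]
Taylor's formula gives $\frac n4\hat g(z)=\rho_{z_1}z_2+O(z_2^2/n)$. This proves \eqref{eq:arc} for $z_2\ge1$, and both sides vanish for $z_2=0$.\qed

\end{document}
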